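\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\chiD}{\chi'_{\mathrm D}}
\newcommand{\chD}{\mathrm{ch}'_{\mathrm D}}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title{A proof of Wang's $D$-coloring conjecture for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wang's conjecture on $D$-colorings of general graphs, for every maximum degree.  A proper
edge coloring is a $D$-coloring if no color is repeated on a copy of $K_4$ minus an edge.  The
conjecture states that $\binom{\Delta+1}{2}$ colors suffice for every graph of maximum degree
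$\Delta$.  It was known for $\Delta\le5$, and the best general bounds were close to
$\frac9{16}\Delta^2$.  We prove it for arbitrary lists and show that, for $\Delta\ge3$, one color
can be saved unless $K_{\Delta+1}$ is a component.  Both bounds are sharp.  The proof uses
matchings of nonconflicting edges and double counting, and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

The graph $K_4$ minus an edge is called the \emph{diamond}.  A proper edge coloring of a graph $G$
is a \emph{$D$-coloring} if no color appears twice on any diamond of $G$, induced or not.  The
smallest number of colors for which a $D$-coloring exists is denoted by $\chiD(G)$.  Its list
version $\chD(G)$ is the smallest $k$ such that $G$ has a $D$-coloring from every assignment of
lists of size $k$ to its edges.  Clearly $\chiD(G)\le\chD(G)$.

Wang \cite{Wang} defined $D$-colorings as a relaxation of the $B$-colorings of Gy\'arf\'as and
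S\'ark\"ozy \cite{GS}.  His main conjecture, an analogue of the Erd\H{o}s--Ne\v{s}et\v{r}il
conjecture on strong edge colorings, is that $\chiD(G)\le\binom{\Delta+1}{2}$ for every graph of
maximum degree $\Delta$.  He verified it for $\Delta\le5$ and proved the greedy bound
$\frac9{16}\Delta^2+\frac12\Delta$.  Tian and Wang \cite{TW} lowered this to
$(1-0.00016)\frac9{16}\Delta^2$ for large $\Delta$ by a probabilistic argument.  A second
conjecture of \cite{Wang}, on planar graphs, was settled by Hu, Kong and Wang \cite{HKW} together
with Verma \cite{Verma}.  We prove the general conjecture in the following stronger form, which
is modeled on Brooks' theorem.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$, and let $G$ be a finite simple graph of maximum degree at most $\Delta$ that
does not contain $K_{\Delta+1}$.  Then
\[
  \chD(G)\le\binom{\Delta+1}{2}-1 .
\]
\end{theorem}

\begin{corollary}[Wang's conjecture]\label{cor:wang}
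Every finite simple graph $G$ of maximum degree $\Delta$ satisfies
\[
  \chiD(G)\le\chD(G)\le\binom{\Delta+1}{2}.
\]
For $\Delta\ge3$, either parameter equals $\binom{\Delta+1}{2}$ if and only if $K_{\Delta+1}$ is
a component of $G$.
\end{corollary}

\begin{proof}
If $\Delta\le2$, there is no diamond and greedy coloring gives the bound.  Let $\Delta\ge3$.  A
copy of $K_{\Delta+1}$ is a component, and its $\binom{\Delta+1}{2}$ edges must receive distinct
colors, which is possible from lists of that size.  Theorem~\ref{thm:main} applies to all other
components.
\end{proof}

Theorem~\ref{thm:main} is sharp for every $\Delta\ge3$.  In $K_{\Delta+1}$ minus an edge, any two
disjoint edges lie in a common diamond, so all $\binom{\Delta+1}{2}-1$ edges need different colors.

\subsection*{Overview}

Put $q=\binom{\Delta+1}{2}$.  An edge can conflict with about $q+\Delta^2/16$ others, so we must
save a quadratic number of colors.  We save them on pairs of nonconflicting edges.  We work in a
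minimal uncolorable set of edges and use a slight sharpening of an inequality of Kelly and Postle
\cite{KP} (Section~\ref{sec:mincounter}).  The argument turns on one integer $\sigma$.  It is
defined so that $q-\sigma$ is the largest number of classes needed to partition a set of at most
$3q/2$ of these edges into single edges and nonconflicting pairs.

In Section~\ref{sec:average} we average over the sets of edges that meet a closed neighborhood,
and find that $\sigma<q/10$.  So some set of edges is hard to pair.  In Section~\ref{sec:load} we
apply the Tutte--Berge formula to this set and obtain an edge whose ends have almost the same
neighbors.  In Section~\ref{sec:near} we show that the edges around such an edge are reducible.

The three steps apply to all $\Delta\ge3$.  Small degrees need only a separate choice of two
constants, given in Table~\ref{tab:constants}.

\section{Preliminaries}\label{sec:prelim}

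All graphs are finite and simple.  We write $N(v)$ and $N[v]$ for the open and closed
neighborhoods of a vertex $v$.  An edge \emph{meets} a set of vertices if it has an end in that
set.

\subsection{Conflicts}

As in \cite{Wang,Verma}, two distinct edges \emph{conflict} if they share an end or belong to a
common diamond.  A $D$-coloring is an edge coloring in which conflicting edges get different
colors.  For an edge $e=uv$ put
\[
  T(e)=N[u]\cap N[v],\qquad S(e)=N[u]\cup N[v],\qquad W(e)=S(e)\setminus T(e).
\]
In a $\Delta$-regular graph the sets $N[u]\setminus N[v]$ and $N[v]\setminus N[u]$ have the same
size, which we call $r(e)$.  Then
\begin{equation}\label{eq:sizes}
  |T(e)|=\Delta+1-r(e),\qquad |W(e)|=2r(e),\qquad |S(e)|=\Delta+1+r(e).
\end{equation}
The following description appears, in other notation, in \cite{Wang,Verma}.

\begin{lemma}\label{lem:conflict}
Disjoint edges $uv$ and $ab$ conflict if and only if at least three of the \emph{cross pairs}
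$ua,ub,va,vb$ are edges.  An edge $f$ equals $e$ or conflicts with $e$ if and only if $f$ meets
$T(e)$ and has both ends in $S(e)$.
\end{lemma}

\begin{proof}
Four vertices contain a diamond through two given disjoint edges exactly when they span at least
five edges.  This is the first statement.  Let $e=uv$.  A vertex other than $u,v$ has two
neighbors in $\{u,v\}$ if it lies in $T(e)$, one if it lies in $W(e)$, and none otherwise.  This
gives the second statement when $f$ is disjoint from $e$.  Every edge at $u$ or $v$ satisfies
both of its conditions.
\end{proof}

\subsection{List-coloring and matching tools}

The next lemma, due to Delcourt and Postle, extends a result of Erd\H{o}s, Rubin and Taylor
\cite{ERT}; see \cite[Lemma~4.2]{KP}.  We include the short proof.

\begin{lemma}[Delcourt and Postle \cite{DP}]\label{lem:dp}
Let $H$ be a graph on $n$ vertices, and fix $m$ disjoint pairs of nonadjacent vertices.  Then $H$
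is colorable from any lists $L$ such that
\begin{enumerate}
  \item $|L(a)|\ge n-m$ for each unpaired vertex $a$;
  \item $|L(a)|\ge m$ for each paired vertex $a$;
  \item $|L(a)|+|L(b)|\ge n$ for each of the pairs $\{a,b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the two lists of some pair share a color, use it on both vertices and remove it from all other
lists.  The hypotheses then hold with $n-2$ and $m-1$, and we apply induction.  Otherwise we check
Hall's condition \cite{Hall}.  A set that contains a whole pair has at least $n$ colors in the
union of its lists.  Any other set has at most $n-m$ vertices, and at most $m$ if it has no
unpaired vertex, so (i) or (ii) applies.  Hence the lists have distinct representatives.
\end{proof}

\begin{lemma}[Tutte--Berge formula \cite{Tutte,Berge}]\label{lem:tb}
If a largest matching of a graph $J$ has $\nu$ edges, then there is a set $X\subseteq V(J)$ with
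\[
  |V(J)|-\nu=\sum_C\bigl\lceil |V(C)|/2\bigr\rceil ,
\]
where $C$ runs over the components of $J-X$.
\end{lemma}

\section{The minimal counterexample}\label{sec:mincounter}

Fix $\Delta\ge3$ and put $q=\binom{\Delta+1}{2}$.  Suppose that $G$ has maximum degree at most
$\Delta$, contains no $K_{\Delta+1}$, and has no $D$-coloring from some lists of size $q-1$.

We may assume that $G$ is $\Delta$-regular.  If it is not, take two copies of $G$ and join each
vertex of degree less than $\Delta$ to its copy.  The new edges lie in no triangle, so they create
no $K_{\Delta+1}$.  Repeat until the graph is regular, and give the added edges arbitrary lists of
size $q-1$.  A $D$-coloring of the resulting graph would restrict to one of the original graph.

Let $F\subseteq E(G)$ be a minimal set of edges that cannot be colored from their lists so that
conflicting edges get different colors.  Conflicts, neighborhoods and the sets $T(e),S(e),W(e)$
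always refer to $G$, not to $F$.

\subsection{Basic structure}

For $e\in F$, let $R(e)$ consist of $e$ and the edges of $F$ that conflict with $e$.  The
\emph{excess} of $e$ is
\[
  x(e)=|R(e)|-q .
\]
By minimality $e$ conflicts with at least $q-1$ edges of $F$, so $x(e)\ge0$.

Let $e=uv\in F$.  Define $\Gamma_e$ to be the graph with vertex set $S(e)$ whose edges are those
of $R(e)$ together with all edges of $G$ at $u$ or $v$.  By Lemma~\ref{lem:conflict}, the set
$W(e)$ is independent in $\Gamma_e$.  Put $T_0(e)=T(e)\setminus\{u,v\}$.  For $a\in T_0(e)$, let
$\Delta-\delta_a$ be the degree of $a$ in $\Gamma_e$, and let $\mu_a$ be the number of vertices of
$W(e)$ not adjacent to $a$ in $\Gamma_e$.  The next lemma is Wang's greedy count \cite{Wang}, with
the error terms retained.

\begin{lemma}\label{lem:budget}
Let $e\in F$ and $r=r(e)$.  Then
\begin{equation}\label{eq:budget}
  \sum_{a\in T_0(e)}(\delta_a+\mu_a)\le r(\Delta-2r)-2x(e),
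\end{equation}
and every $a\in T_0(e)$ satisfies
\begin{equation}\label{eq:deltamu}
  2r+\delta_a-\mu_a\le\Delta-2 .
\end{equation}
Moreover, $1\le r\le(\Delta-1)/2$ and $x(e)\le\Delta^2/16$.
\end{lemma}

\begin{proof}
Write $e=uv$.  For each vertex of $T(e)$, add its degree in $\Gamma_e$ to its number of
$\Gamma_e$-neighbors in $W(e)$.  In the sum over $T(e)$, every edge of $\Gamma_e$ is counted
twice.  Each of $u,v$ contributes $\Delta+r$, so
\[
  2|E(\Gamma_e)|=2(\Delta+r)+(\Delta-1-r)(\Delta+2r)-\sum_a(\delta_a+\mu_a)
  =2q+r(\Delta-2r)-\sum_a(\delta_a+\mu_a).
\]
Since $|E(\Gamma_e)|\ge q+x(e)$, we get \eqref{eq:budget}.  In $\Gamma_e$, the vertex $a$ is
adjacent to $u$, to $v$ and to $2r-\mu_a$ vertices of $W(e)$, which gives \eqref{eq:deltamu}.

If $r=0$, then $S(e)$ has $\Delta+1$ vertices and spans at least $q$ edges, so $G$ contains
$K_{\Delta+1}$.  Thus $r\ge1$, and \eqref{eq:budget} gives $2r\le\Delta$ and
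$2x(e)\le r(\Delta-2r)\le\Delta^2/8$.  If $2r=\Delta$, then $\Delta\ge4$ and $T_0(e)$ is nonempty.
By \eqref{eq:budget} its vertices have $\delta_a=\mu_a=0$, contrary to \eqref{eq:deltamu}.
\end{proof}

\subsection{Pairings}

Let $U\subseteq F$.  A \emph{pairing} in $U$ is a set of disjoint pairs of nonconflicting edges of
$U$.  Let $\nu(U)$ be the largest size of a pairing in $U$, and let $\bar e(U)$ be the number of
unordered pairs of distinct nonconflicting edges of $U$.  Put
\[
  \Phi(U)=\bar e(U)+\sum_{f\in U}x(f).
\]
For $f\in U$, let $\bar d_U(f)=|U\setminus R(f)|$ and $o_U(f)=|R(f)\setminus U|$.  So $\bar d_U(f)$
counts the other edges of $U$ that do not conflict with $f$, and $o_U(f)$ counts the conflicts of
$f$ in $F\setminus U$.  As $q+x(f)=|U|-\bar d_U(f)+o_U(f)$, we have
\begin{equation}\label{eq:identity}
  \bar d_U(f)+x(f)=|U|-q+o_U(f).
\end{equation}

The following lemma and its proof are essentially those of Kelly and Postle
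\cite[Theorem~4.1]{KP}.  We gain an additive term $|U|-m$ by using that the violated
inequalities in their induction are strict.

\begin{lemma}\label{lem:density}
If $U\subseteq F$ has a pairing of size $m$, then $\Phi(U)\ge m(|U|-m-1)$.
\end{lemma}

\begin{proof}
We use induction on $n=|U|$.  The case $m=0$ is clear, so let $m\ge1$.  Put
$c(f)=\bar d_U(f)+x(f)$.  Deleting $f$ from $U$ lowers $\Phi$ by $c(f)$, and deleting a pair
$\{f,f'\}$ of the pairing lowers it by $c(f)+c(f')-1$.  Hence induction finishes the proof in each
of the following cases.
\begin{enumerate}
  \item Some unpaired $f$ has $c(f)\ge m$.  Then $\Phi(U)\ge m(n-m-2)+m$.
  \item Some paired $f$ has $c(f)\ge n-m-1$.  Then $\Phi(U)\ge(m-1)(n-m-1)+(n-m-1)$.
  \item Some pair $\{f,f'\}$ has $c(f)+c(f')\ge n-1$.  Then $\Phi(U)\ge(m-1)(n-m-2)+(n-2)$.
\end{enumerate}
All three right-hand sides equal $m(n-m-1)$.

Suppose that none of these cases occurs.  Color $F\setminus U$, which is possible by minimality.
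By \eqref{eq:identity}, each $f\in U$ still has at least $q-1-o_U(f)=n-1-c(f)$ available colors.
So each unpaired edge has at least $n-m$ colors, each paired edge has more than $m$, and the two
list sizes of each pair sum to at least $n$.  Lemma~\ref{lem:dp} extends the coloring to $F$, a
contradiction.
\end{proof}

Define the integer $\sigma$ by
\begin{equation}\label{eq:sigma}
  q-\sigma=\max\bigl\{|U|-\nu(U):\ U\subseteq F,\ |U|\le 3q/2\bigr\}.
\end{equation}

\begin{corollary}\label{cor:density}
Let $U\subseteq F$ have $q+y$ edges, where $0\le y\le q/2$, and let $s$ be an integer with
$0\le s\le\sigma$.  Then
\[
  \Phi(U)\ge(y+s)(q-s-1).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:sigma}, $\nu(U)\ge y+\sigma\ge y+s$.  Apply Lemma~\ref{lem:density} with $m=y+s$.
\end{proof}

\section{Averaging over neighborhoods}\label{sec:average}

In this section we prove that $\sigma<q/10$.  Let $V_F$ be the set of ends of edges of $F$.  For
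$v\in V_F$, let $U_v$ be the set of edges of $F$ that meet $N[v]$.  We shall apply
Corollary~\ref{cor:density} to one of these sets.

\begin{lemma}\label{lem:size}
Every $v\in V_F$ satisfies $q\le|U_v|\le q+\Delta^2/4\le3q/2$.
\end{lemma}

\begin{proof}
Choose $e=vu\in F$ and put $r=r(e)$.  Since $T(e)\subseteq N[v]$, we have $R(e)\subseteq U_v$, so
$|U_v|\ge q$.  Let $i$ be the number of edges of $F$ with both ends in $N[v]$.  Every other edge of
$R(e)$ joins $T(e)\setminus\{v\}$ to $N[u]\setminus N[v]$, so $q\le i+(\Delta-r)r\le i+\Delta^2/4$.
The degrees of the vertices in $N[v]$ sum to $2q$, and so $|U_v|\le2q-i\le q+\Delta^2/4$.
\end{proof}

\subsection{Edges missed by a neighborhood}

For $e\in F$ and $z\in S(e)$, let $\beta_e(z)$ be the number of edges of $\Gamma_e$ that do not
meet the closed neighborhood of $z$ in $\Gamma_e$.  Put
\[
  g(r)=\frac{r(\Delta-2r)}{2}
       +\frac{2r^2+(\Delta-1-r)\bigl(\frac9{16}r^2-\frac12r\bigr)}{\Delta+1+r}.
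\]

\begin{lemma}\label{lem:beta}
Every $e\in F$ satisfies
\[
  \sum_{z\in S(e)}\bigl(\beta_e(z)+x(e)\bigr)\le g\bigl(r(e)\bigr)\,|S(e)| .
\]
Moreover, $\beta_e(z)\ge\binom{\Delta-1}{2}$ for every $z\in S(e)\setminus V_F$.
\end{lemma}

\begin{proof}
Write $e=uv$, $r=r(e)$, $W=W(e)$, $T_0=T_0(e)$ and $n=|S(e)|=\Delta+1+r$.  In this proof,
adjacency refers to $\Gamma_e$.  Every edge of $\Gamma_e$ meets $T(e)$, so
$\beta_e(u)=\beta_e(v)=0$.

A vertex $a\in T_0$ is nonadjacent to $r+\delta_a$ other vertices, and $\mu_a$ of them lie in the
independent set $W$.  Hence
\[
  \beta_e(a)\le\binom{r+\delta_a}{2}-\binom{\mu_a}{2}.
\]

Let $z\in W$, say with $z$ adjacent to $u$.  Among the edges counted by $\beta_e(z)$, none is at
$u$, and at most $r$ join $v$ to $W$.  Each of the others has one or two ends in $T_0$, and these
ends are nonadjacent to $z$.  Let each such edge divide a charge of $1$ equally among its ends in
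$T_0$.  A vertex $a\in T_0$ has $2r-\mu_a$ edges to $W$, one edge to $v$, and
$\Delta-\delta_a-2-(2r-\mu_a)$ edges to $T_0$.  So it receives at most
$\frac12(\Delta-\delta_a+2r-\mu_a)$.  It can receive charge for only $\mu_a$ choices of $z$, and
therefore
\[
  \sum_{z\in W}\beta_e(z)\le2r^2+\sum_{a\in T_0}\frac{\mu_a}{2}(\Delta-\delta_a+2r-\mu_a).
\]

Omitting the index $a$, the total contribution of a vertex $a\in T_0$ to these two bounds is
\begin{align*}
  \binom{r+\delta}{2}-\binom{\mu}{2}+\frac{\mu}{2}(\Delta-\delta+2r-\mu)
  &=\binom r2+\frac{\delta}{2}(2r+\delta-\mu-1)+\frac{\mu}{2}\,n+\frac{\mu}{2}(r-2\mu)\\
  &\le\binom r2+\frac n2(\delta+\mu)+\frac{r^2}{16},
\end{align*}
where we used \eqref{eq:deltamu} and $\mu(r-2\mu)\le r^2/8$.  Summing over the $\Delta-1-r$
vertices of $T_0$ and applying \eqref{eq:budget} gives
\[
  \sum_{z\in S(e)}\beta_e(z)\le2r^2+(\Delta-1-r)\Bigl(\frac9{16}r^2-\frac12r\Bigr)
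  +\frac n2\bigl(r(\Delta-2r)-2x(e)\bigr).
\]
This is the first assertion.

If $z\notin V_F$, then every neighbor of $z$ in $\Gamma_e$ is $u$ or $v$.  So $\beta_e(z)$ counts
all edges of $\Gamma_e$ that do not meet $\{u,v\}$, and there are at least
$q-(2\Delta-1)=\binom{\Delta-1}{2}$ of them.
\end{proof}

\subsection{Two constants}

For $\Delta\ge10$ put
\[
  s=\lceil q/10\rceil,\qquad \gamma=0.18q-0.2 .
\]
For $\Delta\le9$ take $s$ and $\gamma$ from Table~\ref{tab:constants}.  In all cases
$1\le s\le\lceil q/10\rceil$.  Define
\begin{equation}\label{eq:phi}
  \varphi(y)=(y+s)(q-s-1)-\tfrac12(q+y)(y+\gamma)=\varphi(0)+\frac y2\,(q-2s-2-\gamma-y).
\end{equation}

\begin{table}[htb]
\caption{The constants for $\Delta\le9$.  The maximum of $g$ is taken over the integers
$1\le r\le(\Delta-1)/2$ and rounded up; it is attained at $r=1,1,2,2,2,3,3$, respectively.}
\label{tab:constants}
\centering
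\begin{tabular}{lccccccc}
\toprule
$\Delta$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\midrule
$q$ & $6$ & $10$ & $15$ & $21$ & $28$ & $36$ & $45$\\
$s$ & $1$ & $1$ & $2$ & $2$ & $3$ & $4$ & $5$\\
$\gamma$ & $1$ & $3/2$ & $3$ & $10/3$ & $5$ & $6$ & $8$\\
\midrule
$\max g(r)$ & $0.92$ & $1.36$ & $2.32$ & $3.31$ & $4.30$ & $5.69$ & $7.26$\\
$\varphi(0)$ & $1$ & $1/2$ & $3/2$ & $1$ & $2$ & $16$ & $15$\\
$\varphi(\lfloor\Delta^2/4\rfloor)$ & $0$ & $3/2$ & $3/2$ & $13$ & $20$ & $48$ & $65$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:constants}
For all integers $1\le r\le(\Delta-1)/2$ and $0\le y\le\Delta^2/4$, we have
\[
  g(r)<\gamma\le\binom{\Delta-1}{2}\qquad\text{and}\qquad\varphi(y)\ge0 .
\]
\end{lemma}

\begin{proof}
For $\Delta\le9$ this follows from the table, since $\varphi$ is concave.  Let $\Delta\ge10$, and
write $p=\Delta+1$ and $t=\Delta-1-r=p-r-2$.  As $t\ge r$,
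\[
  2r^2+t\Bigl(\frac9{16}r^2-\frac12r\Bigr)=\frac9{16}r^2(p-r)+\frac78r^2-\frac12rt
  \le\frac9{16}r^2(p-r)+\frac38r^2 .
\]
The quadratic form $8p^2-37pr+45r^2$ is positive definite, which gives
$\frac9{16}r(p-r)\le\frac1{10}p(p+r)$.  Also $p+r\ge3r$.  Hence
\[
  g(r)\le r\Bigl(\frac\Delta2-r+\frac p{10}+\frac18\Bigr)
  =r\Bigl(\frac35\Bigl(\Delta+\frac38\Bigr)-r\Bigr)\le0.09\Bigl(\Delta+\frac38\Bigr)^2 .
\]
We have $\gamma-0.09(\Delta+\frac38)^2>0.0225\Delta-0.213>0$, so $g(r)<\gamma$.  Moreover
$\gamma<q/2\le\binom{\Delta-1}{2}$.

Since $q/10\le s\le(q-1)/2$, we have $s(q-s-1)\ge\frac q{10}(0.9q-1)=\frac12q\gamma$, that is,
$\varphi(0)\ge0$.  Finally, $s\le q/10+1$, $y\le q/2$ and $q\ge55$ give
$q-2s-2-\gamma-y\ge0.12q-4>0$.  So $\varphi(y)\ge0$ by \eqref{eq:phi}.
\end{proof}

\begin{lemma}\label{lem:average}
We have $\sigma<s$.  In particular, $\sigma<q/10$.
\end{lemma}

\begin{proof}
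An edge $f\in F$ lies in $U_v$ exactly when $v\in S(f)$.  In that case $o_{U_v}(f)$ counts the
edges of $R(f)$ that do not meet $N[v]$, so $o_{U_v}(f)\le\beta_f(v)$.  Changing the order of
summation, we get
\begin{align*}
  \sum_{v\in V_F}\ \sum_{f\in U_v}\bigl(o_{U_v}(f)+x(f)-\gamma\bigr)
  &\le\sum_{f\in F}\ \sum_{v\in S(f)\cap V_F}\bigl(\beta_f(v)+x(f)-\gamma\bigr)\\
  &\le\sum_{f\in F}\ \sum_{v\in S(f)}\bigl(\beta_f(v)+x(f)-\gamma\bigr)<0 .
\end{align*}
The last two steps use Lemmas~\ref{lem:beta} and~\ref{lem:constants}: the terms with
$v\notin V_F$ are nonnegative, and each sum over $S(f)$ is negative.  So there is $v\in V_F$ such
that $U=U_v$ satisfies
\[
  \sum_{f\in U}\bigl(o_U(f)+x(f)\bigr)<\gamma|U| .
\]
Write $|U|=q+y$; then $0\le y\le\Delta^2/4$ by Lemma~\ref{lem:size}.  By \eqref{eq:identity} and
Lemma~\ref{lem:constants},
\[
  \Phi(U)=\frac12\sum_{f\in U}\bigl(\bar d_U(f)+2x(f)\bigr)
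  =\frac12\sum_{f\in U}\bigl(y+o_U(f)+x(f)\bigr)<\frac12(q+y)(y+\gamma)\le(y+s)(q-s-1).
\]
If $s\le\sigma$, this contradicts Corollary~\ref{cor:density}.  Hence
$\sigma\le s-1\le\lceil q/10\rceil-1<q/10$.
\end{proof}

\section{Selecting an edge with many common neighbors}\label{sec:load}

We now use the set that attains the maximum in \eqref{eq:sigma} to find an edge $e\in F$ for which
$r(e)$ is small.  We put weights on the edges and count from a vertex of largest weighted degree.
Unweighted counts from a vertex of largest degree are familiar from bounds on strong cliques; see
\cite{SN,FP}.

\subsection{Weights}

Put $k=q-\sigma$, so that $k>0.9q$.  Choose $U$ attaining the maximum in \eqref{eq:sigma}, and
apply Lemma~\ref{lem:tb} to the graph on $U$ in which nonconflicting edges are adjacent.  Discard
one element from each component of even order.  This gives disjoint sets
$C_1,\dots,C_j\subseteq F$ of odd size, which we call \emph{classes}, such that any two edges in
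different classes conflict and
\[
  n:=\sum_i|C_i|\le\frac32q,\qquad k=\sum_i\frac{|C_i|+1}{2}=\frac{n+j}{2}.
\]
Give each edge of $C_i$ the weight
\[
  w_i=\frac12+\frac1{2|C_i|},
\]
and give all other edges of $G$ weight zero.  The total weight is $k$.  We call an edge
\emph{weighted} if its weight is positive.  An edge that forms a class by itself has weight $1$,
and every other edge has weight at most $\frac23$.  If $e$ has weight $1$, then $R(e)$ contains
every weighted edge.

Let $w(z)$ be the total weight of the edges at a vertex $z$.  Fix a vertex $v$ for which
$d=w(v)$ is largest.

\begin{lemma}\label{lem:single}
Some edge at $v$ has weight $1$.
\end{lemma}

\begin{proof}
Since $j=2k-n>0.3q\ge n/5$, some class has one or three edges.  Suppose that no class has one
edge.  Then $k\le\frac23n$, so $n>1.35q$.  If $e$ lies in a class with three edges, then
$n\le|R(e)|+2$.  By Lemma~\ref{lem:budget}, these bounds give
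$0.35q<\lfloor\Delta^2/16\rfloor+2$, which is false for every $\Delta\ge3$.

So some edge $e$ has weight $1$.  Every weighted edge meets $T(e)$ and has both ends in $S(e)$.
Hence $k\le d|T(e)|$ and $2k\le d|S(e)|$.  Adding these and using \eqref{eq:sizes} gives
$3k\le2d(\Delta+1)$.  Therefore $d>0.675\Delta>\frac23\Delta$, and some edge at $v$ has weight
greater than $\frac23$.
\end{proof}

Let $A$ be the set of neighbors $a$ of $v$ for which $va$ has weight $1$.  Put
\[
  \kappa=|A|,\qquad \varepsilon=\Delta-\kappa,\qquad r=\min_{a\in A}r(va).
\]
Let $\varepsilon_0$ be the number of edges of weight zero at $v$.  For each class $C_i$ with more
than one edge, let $c_i$ be the number of its edges at $v$, and let $c$ be the sum of these
numbers.  Then
\begin{equation}\label{eq:deficit}
  \varepsilon=\varepsilon_0+c,\qquad
  \Delta-d=\varepsilon_0+\sum_{i:\,|C_i|>1}(1-w_i)c_i\ge\varepsilon_0+\frac c3 .
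\end{equation}

Call an edge \emph{outgoing} if it is weighted and has exactly one end in $N[v]$.  For
$z\in N[v]$, let $\eta_z$ be the number of outgoing edges at $z$, and let $w^+(z)$ be their total
weight.  The \emph{slack} of $z$ is
\[
  h(z)=\Delta-w(z)-w^+(z).
\]
Fix $a\in A$ with $r(va)=r$.  Every weighted edge lies in $R(va)$, so it meets $N[v]$, and every
outgoing edge has its other end in $N[a]\setminus N[v]$.  Therefore
\begin{equation}\label{eq:slack}
  \sum_{z\in N[v]}h(z)=2q-2k=2\sigma,\qquad\text{and}\qquad\eta_z\le r\quad\text{for all }z\in N[v].
\end{equation}
Also $h(v)=\Delta-d\ge\varepsilon/3$ by \eqref{eq:deficit}.

\subsection{Bounding the slack}

Split $N(v)$ into the sets
\[
  X=\{z\in N(v):A\subseteq N[z]\},\qquad Z=N(v)\setminus X .
\]

\begin{lemma}\label{lem:Z}
We have $\sum_{z\in Z}h(z)\ge r\max\{\kappa,|Z|\}$.
\end{lemma}

\begin{proof}
Let $z\in Z$, and choose $a\in A\setminus N[z]$.  Then $z\notin T(va)$, so every weighted edge at
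$z$ has its other end in $T(va)\setminus\{a\}$.  This set lies in $N[v]$ and has at most
$\Delta-r$ vertices.  So $z$ has no outgoing edge and $h(z)\ge r$, which gives the bound $r|Z|$.

As all weighted edges at $z$ stay in $N[v]$, we also have $h(z)\ge|N[v]\setminus N[z]|$, and so
$h(z)\ge|A\setminus N[z]|$.  For each $a\in A$, the set $N[v]\setminus N[a]$ has at least $r$
vertices, all in $Z$.  Summing over $z\in Z$ gives the bound $r\kappa$.
\end{proof}

\begin{lemma}\label{lem:X}
Every $z\in X$ satisfies $h(z)\ge(\varepsilon-r)/3-\frac12$.  Moreover, $\sum_{z\in X}h(z)>-1$.
\end{lemma}

\begin{proof}
Let $z\in X$.  By the choice of $v$, we have $h(z)\ge\Delta-d-w^+(z)$.  If
$\eta_z\le\varepsilon_0$, then \eqref{eq:deficit} gives
\begin{equation}\label{eq:easy}
  h(z)\ge\varepsilon_0-\eta_z+\frac c3\ge\frac{\varepsilon-\eta_z}{3}\ge0 .
\end{equation}

Suppose instead that $p=\eta_z-\varepsilon_0$ is positive.  Since $z$ has at least $\eta_z$
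neighbors outside $N[v]$, the set $N(v)\setminus N[z]$ has at least $\eta_z$ vertices.  For at
least $p$ of these vertices $b$, the edge $vb$ is weighted.  Such an edge $vb$ conflicts with no
outgoing edge $zy$, because the cross pairs $vy$ and $bz$ are not edges.  Hence all these edges
$vb$ and all outgoing edges at $z$ lie in a single class $C_i$.  We say that $z$ is
\emph{attached} to $C_i$, and we put $\theta_z=p/|C_i|$.

We have $c_i\ge p$ and $|C_i|\ge c_i+\eta_z\ge2p$, so $\theta_z\le\frac12$.  The outgoing edges at
the vertices attached to $C_i$ are distinct members of $C_i$, and none of them is at $v$.  So the
numbers $\theta_z$ of these vertices sum to less than $1$.  By \eqref{eq:deficit},
\begin{align*}
  h(z)&\ge\varepsilon_0+(1-w_i)c_i+\frac{c-c_i}{3}-w_i(\varepsilon_0+p)\\
      &=(1-w_i)(\varepsilon_0+c_i-p)+\frac{c-c_i}{3}-(2w_i-1)p .
\end{align*}
Since $1-w_i\ge\frac13$ and $2w_i-1=1/|C_i|$, it follows that
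\begin{equation}\label{eq:attached}
  h(z)\ge\frac{c-p}{3}-\theta_z=\frac{\varepsilon-\eta_z}{3}-\theta_z .
\end{equation}
The first assertion follows from \eqref{eq:easy}, \eqref{eq:attached} and $\eta_z\le r$.

For the second assertion, only attached vertices can have negative slack.  Let $\ell$ be the
number of classes with more than one edge that have an edge at $v$.  If $z$ is attached to $C_i$,
then $c-p\ge c-c_i\ge\ell-1$, so $h(z)\ge(\ell-1)/3-\theta_z$.  If $\ell\le1$, the slacks of the
attached vertices sum to more than $-1$.  If $\ell=2$, then $h(z)\ge-\theta_z/3$, so they sum to
more than $-\frac23$.  If $\ell\ge3$, they are all positive.
\end{proof}

\begin{lemma}\label{lem:selection}
There is an edge $e\in F$ such that $r=r(e)$ satisfies $\Delta\ge8r$ and
\begin{equation}\label{eq:lower}
  2\sigma\ge
  \begin{cases}
    \Delta-2, & r=1,\\
    r\Delta-\frac32r^2, & r\ge2.
  \end{cases}
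\end{equation}
\end{lemma}

\begin{proof}
Take $e=va$, where $a\in A$ and $r(va)=r$.  By Lemma~\ref{lem:budget}, $1\le r\le(\Delta-1)/2$.
We add the bounds on the slacks of $v$, $Z$ and $X$, and use \eqref{eq:slack}.

First let $\varepsilon\le r+1$.  Lemma~\ref{lem:Z} and the second assertion of Lemma~\ref{lem:X}
give
\[
  2\sigma>\frac\varepsilon3+r\kappa-1=r\Delta-\varepsilon\Bigl(r-\frac13\Bigr)-1
  \ge r\Delta-\Bigl(r^2+\frac23r+\frac23\Bigr).
\]
For $r=1$ this implies \eqref{eq:lower}, because $2\sigma$ is an integer.  For $r\ge2$ the last
bracket is at most $\frac32r^2$.

Now let $\varepsilon\ge r+2$, so that $\lambda=(\varepsilon-r)/3-\frac12$ is positive.
Lemma~\ref{lem:Z} and the first assertion of Lemma~\ref{lem:X} give
\[
  2\sigma\ge\frac\varepsilon3+r\max\{\kappa,|Z|\}+\lambda(\Delta-|Z|)
  \ge\frac\varepsilon3+r\kappa+\varepsilon\min\{r,\lambda\}.
\]
If $\lambda\ge r$, this is at least $r\Delta$.  Otherwise it equals
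\[
  r\Delta-\frac\varepsilon3\Bigl(4r+\frac12-\varepsilon\Bigr)\ge r\Delta-\frac{4r^2+r}{3},
\]
since over the integers the subtracted term is largest at $\varepsilon=2r$.  The last fraction is
less than $2$ for $r=1$ and at most $\frac32r^2$ for $r\ge2$.  This proves \eqref{eq:lower}.

It remains to show that $\Delta\ge8r$.  Let $r=1$.  For $3\le\Delta\le7$,
Table~\ref{tab:constants} gives $s=\lceil(\Delta-2)/2\rceil$, so \eqref{eq:lower} would imply
$\sigma\ge s$, contrary to Lemma~\ref{lem:average}.  Thus $\Delta\ge8$.  Let $r\ge2$.  By
\eqref{eq:lower} and $\sigma<q/10$, the polynomial
\[
  P(t)=t(t+1-10r)+15r^2
\]
is positive at $t=\Delta$.  It is convex, and
\[
  P(2r+1)=2-4r-r^2<0,\qquad P(8r-1)=2r-r^2\le0 .
\]
Since $\Delta\ge2r+1$, we conclude that $\Delta\ge8r$.
\end{proof}

\section{Reducing an edge with many common neighbors}\label{sec:near}

Fix the edge $e$ of Lemma~\ref{lem:selection}, and put $r=r(e)$, $S=S(e)$ and $b=r\Delta$.  Then
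$\sigma>0$ and $b\le\Delta^2/8\le q/4$.  At most $b$ edges leave $S$, and this allows us to bound
$\Phi$ on the edges of $F$ that meet $S$.

\begin{lemma}\label{lem:near}
We have
\begin{equation}\label{eq:upper}
  2\sigma(q-1-\sigma-b)\le b\Bigl(b+1+\frac{\Delta^2}{8}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\partial$ be the set of edges of $G$ with exactly one end in $S$.  Let $I$ be the set of
edges of $F$ with both ends in $S$, and put $B=F\cap\partial$ and $U=I\cup B$.  Write
\[
  |I|=q+\alpha,\qquad |U|=q+y .
\]
As $R(e)\subseteq I$, we have $y\ge\alpha\ge0$.  The degrees in $S$ sum to
$(\Delta+1+r)\Delta=2q+b$, so
\begin{equation}\label{eq:boundary}
  |\partial|\le b-2\alpha,\qquad y\le b-\alpha\le q/2 .
\end{equation}

We claim that
\begin{equation}\label{eq:switch}
  \sum_{f\in I}o_U(f)+\bar e(B)\le\binom{|\partial|}{2}.
\end{equation}
The sum counts the conflicting pairs $(a_1a_2,z_1z_2)$ of edges of $F$ with $a_1,a_2\in S$ and
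$z_1,z_2\notin S$.  Three of the four cross pairs are edges, so after renaming we may assume that
$a_1z_1$, $a_2z_2$ and $a_1z_2$ are edges.  The edges $a_1z_1$ and $a_2z_2$ lie in $\partial$, and
they conflict, since $a_1a_2$, $z_1z_2$ and $a_1z_2$ are three of their cross pairs.  They also
determine the original two edges.  So the sum is at most the number of conflicting pairs in
$\partial$.  Since $\bar e(B)$ counts nonconflicting pairs in $\partial$, the claim follows.

A nonconflicting pair in $U$ either has a member in $I$ or lies in $B$.  By \eqref{eq:identity},
\eqref{eq:switch} and Lemma~\ref{lem:budget},
\[
  \Phi(U)\le\sum_{f\in I}\bigl(\bar d_U(f)+x(f)\bigr)+\bar e(B)+\sum_{f\in B}x(f)
  \le(q+\alpha)y+\binom{|\partial|}{2}+\frac{\Delta^2}{16}\,b .
\]
On the other hand, Corollary~\ref{cor:density} gives $\Phi(U)\ge(y+\sigma)(q-\sigma-1)$.
Comparing these bounds and using \eqref{eq:boundary}, we obtain
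\begin{align*}
  \sigma(q-\sigma-1)&\le y(\sigma+1+\alpha)+\binom{|\partial|}{2}+\frac{\Delta^2}{16}\,b\\
  &\le(b-\alpha)(\sigma+1+\alpha)+\binom{b-2\alpha}{2}+\frac{\Delta^2}{16}\,b\\
  &=b\Bigl(\sigma+\frac{b+1}{2}+\frac{\Delta^2}{16}\Bigr)-\alpha(b-\alpha+\sigma).
\end{align*}
The subtracted term is nonnegative.  Dropping it and rearranging gives \eqref{eq:upper}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and remarks}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails, and keep the notation of Section~\ref{sec:near}.  By
Lemma~\ref{lem:average}, and since $b\le q/4$, we have $\sigma<q/10\le(q-1-b)/2$.  In this range
the left side of \eqref{eq:upper} increases with $\sigma$.  So we may replace $\sigma$ in
\eqref{eq:upper} by any lower bound for it.

Let $r=1$.  Then $b=\Delta\ge8$ and $\sigma\ge(\Delta-2)/2$, so \eqref{eq:upper} gives
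\[
  \frac{\Delta(\Delta-2)^2}{2}\le\Delta\Bigl(\Delta+1+\frac{\Delta^2}{8}\Bigr).
\]
This simplifies to $3\Delta^2-24\Delta+8\le0$, which is false for $\Delta\ge8$.

Let $r\ge2$.  Then $\Delta\ge8r\ge16$, and \eqref{eq:lower} gives
$2\sigma\ge b\bigl(1-\frac{3r}{2\Delta}\bigr)\ge\frac{13}{16}b$.  Substituting in
\eqref{eq:upper} and dividing by $b$, we get
\[
  \frac{13}{16}\Bigl(q-1-\frac{45}{32}\,b\Bigr)\le b+1+\frac{\Delta^2}{8}.
\]
Since $b\le\Delta^2/8$, it follows that
\[
  \frac{1079}{4096}\,\Delta^2+\frac{13}{16}\Bigl(\frac\Delta2-1\Bigr)\le\frac{\Delta^2}{4}+1 .
\]
Each term on the left exceeds the corresponding term on the right, a contradiction.
\end{proof}

\emph{Greedy coloring.}  No ordering of the edges reduces the theorem to counting conflicts.  In
the complete $5$-partite graph with parts of size $t$, we have $\Delta=4t$, and every edge
conflicts with exactly $9t^2+2t-2=q+\Delta^2/16-2$ others.  So the savings from nonconflicting
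pairs are needed.

\emph{Algorithms.}  The proof yields a polynomial-time coloring algorithm.  Minimality of $F$ is
used only for the inequality $x(e)\ge0$ and for Lemma~\ref{lem:density}.  That lemma is applied
only to the edges of $F$ that meet a set $N[v]$ or $S(e)$.  So for every nonempty set $F$ of
edges, either some edge has fewer than $q-1$ conflicts in $F$, or one of these sets violates the
inequality of Lemma~\ref{lem:density} for some $m$.  In the second case, a maximum matching
algorithm finds the pairing.  The deletions in the proof of that lemma then lead to a nonempty set
to which Lemma~\ref{lem:dp} applies, however the rest of $F$ is colored.  In either case we remove
the edge or set found, color the rest recursively, and extend.

\emph{Correspondence coloring.}  Lemma~\ref{lem:dp} rests on Hall's theorem and on the identity of
colors in different lists.  We do not know whether Corollary~\ref{cor:wang} holds for
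correspondence colorings.

\end{document}
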